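\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }

\begin{document}

\title{{\large THE ACYCLIC CHROMATIC INDICES OF PLANAR GRAPHS WITH
MAXIMUM DEGREE AT LEAST 98}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The acyclic chromatic index $a'(G)$ of a graph $G$ is the least number
of colors in a proper edge coloring in which every cycle receives at
least three colors. It is conjectured that $a'(G)\le\Delta+2$, where
$\Delta$ is the maximum degree. We prove that
$a'(G)\le\max\{\Delta,98\}$ for every planar graph $G$. Thus
$a'(G)=\Delta$ when $\Delta\ge98$, and the conjecture holds for planar
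graphs with $\Delta\ge96$. Both conclusions were previously known only
for $\Delta$ at least about $4.2\times10^{14}$, by a theorem of
Cranston. For $\Delta\ge94$, the result also improves the bound
$\Delta+5$ of Shu and Lin. The method extends to every surface: a graph
of Euler genus $g$ satisfies $a'(G)\le\max\{\Delta,126(g+1)^2\}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Graphs are finite and simple unless they are called multigraphs. An
edge coloring is {\em proper} if edges with a common end have different
colors. It is {\em acyclic} if, in addition, no cycle is bichromatic.
The least number of colors in an acyclic edge coloring of $G$ is its
{\em acyclic chromatic index} $a'(G)$.

We write $\Delta$ for the maximum degree of $G$, so that
$a'(G)\ge\Delta$. The central problem on this parameter is due to
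Fiam\v{c}\'{\i}k \cite{F} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}\label{con1}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

For general graphs, Alon, McDiarmid and Reed \cite{AMR} obtained the
linear bound $64\Delta$. After many improvements, Kirousis, Livieratos
and Singh \cite{KLS} reached $\lceil3.142(\Delta-1)\rceil+1$. The
conjecture is known for $\Delta\le4$ and for several classes of planar
graphs (see the references in \cite{SL}), and for $2$-degenerate graphs
\cite{BC}.

Now let $G$ be planar. Basavaraju et al.\ \cite{BCCHM} proved that
$a'(G)\le\Delta+12$. The additive constant was lowered to $7$ by Wang,
Shu and Wang \cite{WSW}, to $6$ by Wang and Zhang \cite{WZ}, and to $5$
by Shu and Lin \cite{SL}. Cohen, Havet and M\"uller \cite{CHM}
conjectured that $\Delta$ colors are enough once $\Delta$ is large.
Cranston \cite{C} confirmed this by showing that
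$a'(G)\le\max\{\Delta,\,4.2\times10^{14}\}$. Below that threshold,
$\Delta+5$ has been the best bound for arbitrary planar graphs.

In this paper we prove that
$$a'(G)\le\max\{\Delta,98\}$$
for every planar graph $G$. This determines $a'(G)$ for $\Delta\ge98$,
proves Conjecture \ref{con1} for planar graphs with $\Delta\ge96$, and
improves on $\Delta+5$ for $\Delta\ge94$. We do not improve the bound of
\cite{SL} for $\Delta\le93$, and Conjecture \ref{con1} remains open for
planar graphs with $5\le\Delta\le95$. In Section 4 we extend Cranston's
theorem to graphs on an arbitrary surface.

The planar bounds above are proved by finding reducible configurations.
We instead order the vertices and color, for one vertex after another,
all edges to its later neighbors. Certain pairs of edges at distance two
are required in advance to get different colors, and this keeps the
later steps possible. Several ingredients come from earlier work.
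Building the order backwards, with the removed vertices replaced by
edges and faces, goes back to the work of Chen and Schelp \cite{CS} and
Kierstead and Trotter \cite{KT} on arrangeability. Our bundles are
relatives of the bunches of Borodin et al.\ \cite{BBGH}, which are
central in \cite{C}. Exchanging colors at a vertex of large degree is
used in \cite{BC,BCCHM,C,WSW}.

We use the following notation. The neighborhood of a vertex $v$ is
$N(v)$, and $\deg$ denotes the degree of a vertex or of a face. A color
is {\em missing} at $v$ if no edge at $v$ has it. A
{\em $(\gamma,\beta)$-path} is a path whose edges are colored $\gamma$
and $\beta$ alternately. In a proper partial coloring with $\beta$
missing at $v$, there is a unique maximal $(\gamma,\beta)$-path starting
at $v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A structural lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

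The lemma of this section supplies the vertex order. In the application,
$U$ will consist of $x$ and the vertices before it.

Let $x\in U\subseteq V(G)$ and $W=V(G)\setminus U$. The neighbors of $x$
in $U$ are its {\em parents}, and those in $W$ are its {\em children}.
For $w\in W$, put
$$P(w)=N(w)\cap(U\setminus\{x\}).$$
Let $Z\subseteq U\setminus\{x\}$ and $H\subseteq W$. The members of $H$
are called {\em hubs}; they need not be children of $x$. A vertex
$w\in W\setminus H$ is {\em thin} if $P(w)=\emptyset$ or $P(w)=\{z\}$
for some $z\in Z$. We call $(Z,H)$ a {\em frame} at $x$ if every parent
of $x$ is in $Z$ and every child of $x$ is a hub or thin. Given a frame,
we classify the thin children as follows.

\begin{itemize}
\item A thin child $v$ is {\em free} if $P(v)=\emptyset$. It is a
{\em $z$-link}, or simply a {\em link}, if $P(v)=\{z\}$.

\item A $z$-link $v$ is {\em inner} if it is adjacent to at most two
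$z$-links and $P(w)\subseteq\{z\}$ for every $w\in N(v)\cap W$.
Otherwise it is {\em outer}.

\item A thin child is {\em sheltered} if each of its neighbors in $W$ is
a hub or thin.

\item The {\em contacts} of a free child $v$ are the hubs adjacent to
$v$ and the vertices $z\in Z$ such that $P(w)=\{z\}$ for some thin
neighbor $w$ of $v$.
\end{itemize}

\begin{lemma}\label{structure}
Let $G$ be a planar graph and $\emptyset\ne U\subseteq V(G)$. Then there
are a vertex $x\in U$, a frame $(Z,H)$ at $x$, and a partition
$H=H_3\cup H_4\cup H_5$ such that the following hold, where $d=|Z|$,
$h=|H|$ and $h_i=|H_i|$.

{\bf (A$_1$)}\ $h\le d$ and $d+\frac12h_4+\frac45h_5<6$.

{\bf (A$_2$)}\ If $w\in H_3$, then $P(w)\subseteq Z$ and $|P(w)|\le2$.
If $w\in H_4$, then $|P(w)|\le3$.

{\bf (A$_3$)}\ Each $z\in Z$ belongs to $P(w)$ for at most two hubs $w$.

{\bf (A$_4$)}\ For each $z\in Z$, at most two $z$-links are outer.

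{\bf (A$_5$)}\ All free children, and all but at most $2(d-h)$ links,
are sheltered.

{\bf (A$_6$)}\ At most $18$ free children have two or more contacts.
\end{lemma}

\proof If $|U|\le2$, take any $x\in U$, $Z=U\setminus\{x\}$ and
$H=\emptyset$. Every link is inner, since $G$ contains no $K_{3,3}$, and
the other assertions are immediate. So assume that $|U|\ge3$.

Delete the vertices of $W$ with no neighbor in $U$. Contract each vertex
of $W$ with exactly one neighbor in $U$ into that neighbor, and remove
loops and repeated edges. This gives a planar graph $G_1$ on $U\cup W'$,
where $W'$ is the set of vertices of $W$ that have at least two
neighbors in $U$ in $G$. Embed $G_1$ in the sphere. For $w\in W'$, let
$\ell(w)\ge2$ be the number of its neighbors in $U$ in $G_1$.

We form a loopless plane multigraph $M$ on $U$ from $G_1$. First delete
the edges with both ends in $W'$. If $\ell(w)=2$, regard $w$ and its two
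edges as a single edge, {\em marked} by $w$. If $\ell=\ell(w)\ge3$, let
$a_1,\ldots,a_\ell$ be the neighbors of $w$ in cyclic order. Draw an
edge $a_ia_{i+1}$, marked by $w$, closely along each path
$a_iwa_{i+1}$ (indices modulo $\ell$), and delete $w$. These $\ell$
edges form a cycle bounding a face $f_w$. Finally, add bridges until the
multigraph is connected.

A {\em digon} is a face of degree $2$. A {\em bundle} is a maximal
sequence of parallel edges in which any two consecutive edges bound a
digon; it may consist of one edge. Since $|U|\ge3$, no bundle closes up
cyclically. Collapsing each bundle to one edge gives a connected
loopless multigraph $M^*$ in which every face has degree at least $3$.
The faces $f_w$ survive in $M^*$.

An edge on the boundary of a face $f_w$ is first or last in its bundle.
Moreover, the following holds.

\medskip
\noindent$(*)$\ Suppose that $v$ marks an edge of a bundle with ends
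$a,b$, and that the bundle has marked edges on both sides of this edge.
Let $w',w''$ mark the nearest ones. Then the neighbors of $v$ in $G_1$
all lie in $\{a,b,w',w''\}$.
\medskip

\noindent Indeed, $w'\ne w''$, as no vertex marks two parallel edges,
and the cycle $aw'bw''$ of $G_1$ bounds a disc whose interior contains
no vertex of $G_1$ other than $v$.

Give each vertex $v\in U$ the initial weight $\deg_{M^*}(v)$. Let each
face $f_w$ send to each of its vertices $\frac12$ if $\ell(w)=4$, and
$\frac45$ if $\ell(w)\ge5$. Denote the resulting weight by $\omega(v)$.
A face $f_w$ sends at most $2\ell(w)-6$ in total.

\begin{claim}\label{choice}
There is a vertex $x$ of $M^*$ with $\omega(x)<6$ such that

{\rm (a)} no two edges at $x$ are parallel;

{\rm (b)} if $xz$ is an edge and both $x$ and $z$ lie on a face $f_w$,
then $xz$ lies on the boundary of $f_w$.
\end{claim}

\proof A {\em noose} is a simple closed curve of one of two kinds. It
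consists either of two parallel edges $ab$, or of an edge $ab$ and an
arc from $a$ to $b$ inside a face $f_w$ on whose boundary $a$ and $b$
are not consecutive. Both sides of a noose contain vertices. For the
first kind this holds because $M^*$ has no digon. For the second kind,
the two boundary paths of $f_w$ from $a$ to $b$ have internal vertices
on opposite sides. It suffices to find a vertex $x$ on no noose with
$\omega(x)<6$.

By Euler's formula, every connected plane multigraph satisfies
\begin{equation}\label{euler}
\sum_v(\deg v-6)+\sum_f(2\deg f-6)=-12.
\end{equation}
Hence $\sum_{v\in U}(\omega(v)-6)<0$, and we are done if there is no
noose.

Otherwise, choose a noose and a closed disc $\Omega$ bounded by it so
that the set $I$ of vertices in the interior of $\Omega$ is as small as
possible. Let $a,b$ be the vertices of this noose. Apply (\ref{euler})
to the part of $M^*$ in $\Omega$, with the arc added as an edge if the
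noose is of the second kind. This multigraph is connected, $a$ and $b$
have degree at least $2$ in it, and the face outside $\Omega$ has degree
$2$. Therefore
$$\sum_{v\in I}(\deg v-6)+\sum_{f\subseteq\Omega}(2\deg f-6)\le-2.$$
Every face in this sum is a face of $M^*$, except for the part $f'$ of
the face cut by the arc, if there is one. If $f'$ has $m\ge1$ vertices
in $I$, then $\deg f'=m+2$, and the cut face sends to $I$ at most
$\frac45m\le(2\deg f'-6)+\frac45$. Thus
$\sum_{v\in I}(\omega(v)-6)\le-2+\frac45<0$, and some $x\in I$ has
$\omega(x)<6$.

A noose through $x$ could be drawn within $\Omega$. It would then bound
a disc whose interior vertices all lie in $I\setminus\{x\}$, contrary to
the choice of $\Omega$. \qed

Take $x$ from Claim \ref{choice}, and let $Z$ be the set of its
neighbors in $M^*$. Let $H$ consist of the vertices $w\in W'$ with
$\ell(w)\ge3$ that are adjacent to $x$ in $G_1$. Divide $H$ into
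$H_3,H_4,H_5$ according as $\ell(w)=3$, $\ell(w)=4$ or $\ell(w)\ge5$.

The parents of $x$ lie in $Z$. If a child $v\notin H$ has
$P(v)\ne\emptyset$, then $v\in W'$ and $\ell(v)=2$, so $v$ marks an edge
$xz$ and $P(v)=\{z\}$ with $z\in Z$. Thus $(Z,H)$ is a frame. Its
$z$-links are exactly the vertices $v$ with $\ell(v)=2$ that mark an
edge $xz$.

By Claim \ref{choice}(a), $x$ has degree $d$ in $M^*$. For each hub $w$,
the face $f_w$ occupies one of the $d$ angles at $x$. This and
$\omega(x)<6$ give (A$_1$). For a hub $w$, the set $P(w)$ consists of
vertices of $f_w$ other than $x$, which gives (A$_2$). Claim
\ref{choice} gives (A$_3$), because the edge $xz$ borders at most two
faces.

All $z$-links mark edges of the same bundle. Let $v$ be a $z$-link. If a
neighbor $w\in W\setminus W'$ of $v$ has a neighbor $z'\in U$, then
$vz'\in E(G_1)$, and so $z'\in\{x,z\}$. Hence $P(w)\subseteq\{z\}$ for
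all neighbors $w\in W\setminus W'$ of $v$. If $v$ is neither the first
nor the last $z$-link of the bundle, then the vertices $w',w''$ in $(*)$
are $z$-links, and $v$ is inner. This proves (A$_4$).

More generally, whenever $(*)$ applies to a $z$-link $v$, each of
$w',w''$ is a $z$-link or a hub, so $v$ is sheltered. If $(*)$ does not
apply, then $v$ marks the last marked edge of its bundle in some
direction, and the angle at $x$ that follows the bundle in this
direction lies in no face $f_w$. There are $d-h$ such angles, and each
accounts for at most two links.

Now let $v$ be a free child, and let $w\in W$ be a neighbor of $v$ with
$P(w)\ne\emptyset$. Recall that $v$ was contracted into $x$. If
$w\notin W'$, then $P(w)=\{z\}$ and $xz\in E(G_1)$, so $w$ is thin. If
$w\in W'$, then $xw\in E(G_1)$, so $w$ is a hub or a link. This
completes the proof of (A$_5$).

Finally, suppose that $q\ge1$ free children have two or more contacts.
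In $G$, contract every thin vertex $w$ with $P(w)=\{z\}$ into $z$. Each
of the $q$ children now has at least three neighbors in
$Z\cup H\cup\{x\}$, a set of at most $11$ vertices. The edge bound for
bipartite planar graphs gives $3q\le2(q+11)-4$, which is (A$_6$). \qed

We record some numerical consequences of (A$_1$). Clearly $d\le5$. If
$d=5$, then $h_4+h_5\le1$. If $d=4$, then $h_4+h_5\le2$ or
$(h_4,h_5)\in\{(3,0),(2,1)\}$. If $d\le3$, then $h_4+h_5\le3$. In every
case,
\begin{equation}\label{numbers}
d+h_4+h_5\le7,\qquad 2h_3+3h_4+4h_5\le12,\qquad 13d+10h_4+11h_5\le83.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Acyclic chromatic indices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Besides Lemma \ref{structure}, we need only Hall's theorem.

\begin{lemma}\label{hall} {\rm (\cite{H})}
A finite family of sets $L(v)$ has a system of distinct representatives
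if $|\bigcup_{v\in S}L(v)|\ge|S|$ for every set $S$ of indices.
\end{lemma}

\begin{theorem}\label{main}
Every planar graph $G$ satisfies $a'(G)\le\max\{\Delta,98\}$.
\end{theorem}

\proof Let $k=\max\{\Delta,98\}$. Start with $U=V(G)$, and repeatedly
apply Lemma \ref{structure} and remove the resulting vertex from $U$.
Order the vertices in the reverse order of removal. Each vertex $x$ then
has a frame $(Z(x),H(x))$ satisfying (A$_1$)--(A$_6$) for
$U=\{y:y\le x\}$. Its parents are its earlier neighbors, and its
children are its later neighbors. For $w>x$, we write $P_x(w)$ for the
set of neighbors of $w$ earlier than $x$.

Every vertex has at most five parents. Hence $|P_x(v)|\le4$ for every
child $v$ of $x$. By (A$_2$) and (\ref{numbers}),
\begin{equation}\label{twelve}
\sum|P_x(v)|\le12,\quad\mbox{where $v$ ranges over the children of $x$
in $H(x)$.}
\end{equation}

Let $y_1<\cdots<y_b$ be the parents of $x$. We call $i$ the {\em rank}
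of the edge $y_ix$. A child $v$ of $x$ is {\em $i$-guarded} if one of
the following holds:
\begin{itemize}
\item $v$ is a hub or an outer link of $x$;
\item $v$ is a $z$-link of $x$, and $x$ has at most $2i+1$ $z$-links.
\end{itemize}
By (A$_4$), at most $2i+1$ $z$-links are $i$-guarded for each $z$. For
every $i$-guarded child $v$ and every $z\in P_x(v)\setminus\{y_i\}$, we
say that the edges $y_ix$ and $zv$ {\em conflict} with each other.
Conflicting edges have different earlier ends.

A partial edge coloring with colors $1,\ldots,k$ is {\em good} if it is
proper, has no bichromatic cycle, and gives no two conflicting edges the
same color. Fix a vertex $x$, and call an edge {\em old} if its earlier
end precedes $x$. We show that any good coloring of the old edges
extends to a good coloring that also covers the edges from $x$ to its
children. The theorem then follows by treating the vertices in
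increasing order. Note that no two edges from $x$ to its children
conflict.

\begin{claim}\label{count}
Let $u$ be a child of $x$, and let $j=|P_x(u)|$.

{\rm (a)} Every old edge in conflict with $xu$ has the form $zw$, where
$z<x<w$ and $w\in N(u)$.

{\rm (b)} There are at most $12+4\max\{5,2j+3\}$ such edges.

{\rm (c)} For each $z<x$, at most $2j+8$ of them are incident with $z$.

\noindent Moreover,

{\rm (d)} an edge $zw$ with $z<x<w$ conflicts with at most
$\min\{|P_x(w)|,4\}+7$ edges from $x$ to its children.
\end{claim}

\proof The edge $xu$ has rank $j+1$. A conflict between $xu$ and an old
edge $zw$, with $z<w$, is of one of two types:

(I) $w$ is a $(j+1)$-guarded child of $u$;

(II) $u$ is an $i$-guarded child of $w$, where $i$ is the rank of $zw$,
and $x<w$.

\noindent This gives (a).

By (\ref{twelve}), at most $12$ edges of type (I) have $w\in H(u)$. Each
remaining edge is associated with one of the at most four vertices of
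$Z(u)\setminus\{x\}$. A vertex $z<x$ of this set accounts for at most
$2j+3$ edges of type (I), which go to $z$-links of $u$. A vertex $w>x$
of this set accounts for at most five edges of type (II). This proves
(b).

For (c), suppose first that $z\in Z(u)$. In type (II), $w$ is one of at
most three vertices of $Z(u)\setminus\{x,z\}$. In type (I), $w$ is one
of at most two hubs of $u$, by (A$_3$), or one of at most $2j+3$ links.
The total is at most $2j+8$. If $z\notin Z(u)$, then by (A$_2$) the
vertex $w$ lies in $Z(u)\setminus\{x\}$ or in $H_4(u)\cup H_5(u)$. By
(\ref{numbers}), there are at most six such vertices.

For (d), put $p=|P_x(w)|\ge1$. The rank of $zw$ is at most $p$. Suppose
first that $x\in Z(w)$, so that $p\le4$. In type (I), the child of $x$
is a parent of $w$ later than $x$, which allows at most $4-p$ choices.
In type (II), it is one of at most two hubs of $w$, by (A$_3$), or one
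of at most $2p+1$ $x$-links of $w$. The total is at most $p+7$. If
$x\notin Z(w)$, then the child lies in $Z(w)\setminus\{z\}$ or in
$H_4(w)\cup H_5(w)$, and again there are at most six choices. \qed

From now on, the symbols $Z,H,d,h,h_i$ and the terms hub, link, thin and
so on refer to the frame at $x$. Let $c$ denote the current coloring.
Put $\gamma_i=c(y_ix)$ and $B=\{\gamma_1,\ldots,\gamma_b\}$, so that
$b\le d$. For a child $v$, let $A(v)$ be the set of colors on the old
edges at $v$. The only other edge at $v$ that we are going to color is
$xv$.

Call a child $v$ {\em critical} if $A(v)\cap B\ne\emptyset$. Suppose
that $c(zv)=\gamma_i$. Then $z\ne y_i$, since $c$ is proper, and so $v$
is not $i$-guarded, since $c$ is good. Hence:

\medskip
\noindent$(**)$\ If $v$ is a child with $c(zv)=\gamma_i$, then $v$ is an
inner $z$-link, and $x$ has at least $2i+2$ $z$-links.
\medskip

\noindent For each $z\in Z$, at most $d-1$ parents of $x$ differ from
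$z$. So there are at most $d(d-1)\le20$ critical children.

We color the edges from $x$ to its children in three steps.

\medskip
\noindent{\bf Step 1.}\ The critical children.
\medskip

For a critical child $v$, let $L(v)$ be the set of colors
$\beta\notin B$ such that coloring the single edge $xv$ with $\beta$
keeps the coloring good. Any system of distinct representatives of these
sets gives a good coloring. Indeed, a bichromatic cycle using two new
edges $xv$ and $xv'$ would require $c(xv')\in A(v)$, whereas
$A(v)\subseteq B$. We check the condition of Lemma \ref{hall} for a
nonempty set $S$ of critical children.

\medskip
{\bf Case 1.}\ Two vertices $v,v'\in S$ have $A(v)=A(v')=\{\gamma\}$.

Let $\beta\notin B$. Coloring $xv$ with $\beta$ closes a bichromatic
cycle only if the maximal $(\gamma,\beta)$-path from $x$ ends at $v$.
This happens for at most one of $v,v'$. By Claim \ref{count}(a),(c) and
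the definition of an inner link, each of $xv,xv'$ conflicts with at most
ten old edges. Thus $|L(v)\cup L(v')|\ge k-5-20\ge|S|$.

\medskip
{\bf Case 2.}\ The sets $A(v)$, $v\in S$, are distinct.

Choose $v\in S$ with $A(v)=\{\gamma_i\}$ and $i$ as large as possible.
Then $|S|\le i$. Let $v$ be a $z$-link, and let $m\ge i$ be the largest
index such that $\gamma_m$ occurs on an edge from $z$ to a $z$-link. By
$(**)$, there are at least $2m+2$ $z$-links. At most $m$ of them are
critical, and at most two are adjacent to $v$. So at least $m$ $z$-links
$v'$ are neither critical nor adjacent to $v$.

For each such $v'$, we claim that $\beta=c(zv')$ lies in $L(v)$. We have
$\beta\notin B$, and hence $\beta\notin A(v)$. Since $v$ is inner, every
old edge in conflict with $xv$ joins $z$ to a neighbor of $v$, and so
its color is not $\beta$. Finally, the maximal $(\gamma_i,\beta)$-path
from $v$ is $vzv'$, which does not reach $x$. This proves the claim, and
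therefore $|L(v)|\ge m\ge|S|$.

\medskip
This completes Step 1. For a child $v$ with $xv$ still uncolored, let
$F(v)$ be the union of the following sets, taken in the current
coloring:
\begin{itemize}
\item $A(v)$;
\item the set of colors of the old edges in conflict with $xv$;
\item the sets $A(u)$ for all children $u$ with $c(xu)\in A(v)$.
\end{itemize}

\begin{claim}\label{greedy}
If $\beta\notin F(v)$ is missing at $x$, then coloring $xv$ with $\beta$
keeps the coloring good.
\end{claim}

\proof Only acyclicity needs to be checked. A bichromatic cycle through
$xv$ has its second color $\gamma$ in $A(v)$. Since $v$ is not critical,
the edge colored $\gamma$ at $x$ goes to a child $u$. The cycle leaves
$u$ by an edge colored $\beta$, so $\beta\in A(u)\subseteq F(v)$, a
contradiction. \qed

\noindent{\bf Step 2.}\ The children in $H$, the outer links, and the
free children with two or more contacts.
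\medskip

We color these edges one at a time by Claim \ref{greedy}. It suffices to
show each time that the number of colors present at $x$, plus $|F(v)|$,
is less than $98$.

Begin with the children $v\in H$. By Claim \ref{count}(b), conflicts
contribute at most $56$ colors to $F(v)$. The rest of $F(v)$ is a union
of at most five sets $A(u)$, including $A(v)$.

$\bullet$\ If $d=5$, then at most one child $u$ has $|A(u)|>2$. Hence
$|F(v)|\le56+12=68$. At most $5+20+4=29$ colors are present at $x$, and
$29+68=97$.

$\bullet$\ If $d\le4$, then $|F(v)|\le56+20=76$. At most $4+12+3=19$
colors are present at $x$, and $19+76=95$.

By (A$_4$) and (A$_6$), at most $10+18$ other children $v$ belong to
this step. Each has $|A(v)|\le1$, so $|F(v)|\le32+1+4=37$. At most
$5+20+5+27=57$ colors are present at $x$, and $57+37=94$.

\medskip
\noindent{\bf Step 3.}\ The remaining children.
\medskip

Let $xv$ be uncolored. We extend the coloring to $xv$, recoloring at
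most one other edge from $x$ to a child. We first note that
\begin{equation}\label{fifteen}
|F(v)|\le15.
\end{equation}
If $v$ is an inner $z$-link, then all old edges in conflict with $xv$
are incident with $z$, so $|F(v)|\le1+10+4$ by Claim \ref{count}(c).
Otherwise $v$ is a free child with at most one contact. It is sheltered,
so every old edge in conflict with $xv$ is incident with a contact of
$v$. There are at most eight such edges if the contact is in $Z$, and at
most five if it is a hub. This proves (\ref{fifteen}).

Since $k\ge\Delta$ and $xv$ is uncolored, some color $\alpha$ is missing
at $x$. An {\em $\alpha$-route} is a maximal $(\gamma,\alpha)$-path, for
some color $\gamma$, that starts at $x$ and has at least two edges. It
is determined by its first edge. Let $X$ be the set of children $u$ for
which at least one of the following holds:

(i) $\alpha\in A(u)$;

(ii) $xu$ conflicts with an edge colored $\alpha$;

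(iii) $u$ is the last vertex of an $\alpha$-route.

\noindent If a child $u$ is not in $X$, then coloring or recoloring $xu$
with $\alpha$ keeps the coloring good. Indeed, (i) and (ii) cover
properness and conflicts, and a new bichromatic cycle would consist of
$xu$ and an $\alpha$-route ending at $u$.

\begin{claim}\label{blocked}
$|X|\le83-b$.
\end{claim}

\proof Set aside the children in $H$ and the links that are not
sheltered. By (A$_5$), there are at most $2d-h$ of them.

Call an edge $zw$ {\em relevant} if it is colored $\alpha$, $z<x<w$, and
$w$ is thin or a hub. By Claim \ref{count}(a), each remaining member $u$
of $X$ arises in one of the following ways:
\begin{itemize}
\item $u$ is thin and $zu$ is relevant for some $z$;
\item $xu$ conflicts with a relevant edge;
\item $u$ ends an $\alpha$-route with first edge $xw$, where $w$ is a
child and some edge $zw$ is relevant;
\item $u$ ends an $\alpha$-route with first edge $xz$, where $z\in Z$.
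\end{itemize}
In the first three cases, assign $u$ to the relevant edge. In the last
case, assign $u$ to $z$. Each vertex is incident with at most one
relevant edge.

By (A$_2$) and Claim \ref{count}(d), a relevant edge $zw$ receives at
most $10+1$ children if $w\in H_4$, and at most $11+1$ if $w\in H_5$.
Every other relevant edge $zw$ has $z\in Z$. For each $z\in Z$, we count
the children assigned to $z$ or to such an edge at $z$.

$\bullet$\ Suppose that $zw$ is relevant and $w$ is thin. We count $w$
itself, at most eight children from conflicts, and the end of the
$\alpha$-route starting with $xw$. If an $\alpha$-route starts with
$xz$, then it is $xzw$, because the only colored edges at $w$ are $zw$
and possibly $xw$. It therefore gives no further child, and the total is
at most $10$.

$\bullet$\ Suppose that $zw$ is relevant and $w\in H_3$. We count at
most nine children from conflicts and the ends of two $\alpha$-routes,
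so the total is at most $11$. This case occurs for at most $h_3$
vertices $z$.

$\bullet$\ Otherwise the total is at most $1$.

Consequently,
$$|X|\le(2d-h)+(10d+h_3)+11h_4+12h_5=12d+10h_4+11h_5.$$
Since $b\le d$, the claim follows from (\ref{numbers}). \qed

If $v\notin X$, we color $xv$ with $\alpha$. If some color outside
$F(v)$ is missing at $x$, we apply Claim \ref{greedy}. So assume that
$v\in X$ and that every color outside $F(v)$ is present at $x$. By
(\ref{fifteen}) and Claim \ref{blocked}, at least
$$k-15-b\ \ge\ 83-b\ \ge\ |X|$$
children $u$ have $xu$ colored with a color outside $F(v)$. The vertex
$v$ is in $X$ but is not one of these children. Hence one of them, say
$u$, is not in $X$.

Let $\beta=c(xu)$, and recolor $xu$ with $\alpha$. The coloring remains
good, and $\beta$ is now missing at $x$. The new set $F(v)$ is contained
in the union of the former one and $A(u)$. Since the coloring was
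proper, $\beta\notin A(u)$. So Claim \ref{greedy} allows us to color
$xv$ with $\beta$.

Repeating this for each remaining child completes Step 3 and the proof
of the theorem. \qed

\begin{corollary}
Let $G$ be a planar graph. If $\Delta\ge98$, then $a'(G)=\Delta$. If
$\Delta\ge96$, then $a'(G)\le\Delta+2$. If $\Delta\ge94$, then
$a'(G)\le\Delta+4$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs on surfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The same argument, with coarser estimates, applies on any closed
connected surface. A surface of Euler genus $g$ has Euler characteristic
$2-g$.

\begin{lemma}\label{structure2}
Let $G$ be embedded in a surface of Euler genus $g\ge1$, and put
$D=3g+3$. For every nonempty $U\subseteq V(G)$, there are a vertex
$x\in U$ and a frame $(Z,H)$ at $x$ such that $|Z|\le D$, $|H|\le D$,
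all free children are sheltered, and at most $2D$ links are outer.
\end{lemma}

\proof Construct $G_1$ and $M$ on the surface as in Lemma
\ref{structure}, but add no bridges. A digon now means a face that is an
open disc bounded by two distinct edges. No bundle closes up cyclically,
since the surface is not the sphere. Thus $M^*$ is defined as before,
and $(*)$ holds.

Every face of $M^*$ that is a disc has degree at least $3$, and every
other face has Euler characteristic at most $0$. Hence
$$|U|-|E(M^*)|+\tfrac23|E(M^*)|\ge2-g,$$
that is, $|E(M^*)|\le3(|U|-2+g)$. So some vertex $x$ has degree at most
$\max\{6,3g\}\le D$ in $M^*$; this is trivial if $|U|=1$.

Define $Z$ and $H$ as in Lemma \ref{structure}. The arguments given
there show that $(Z,H)$ is a frame, that $|Z|$ and $|H|$ are at most the
degree of $x$, and that all free children are sheltered. By $(*)$, all
links but the first and the last in each bundle at $x$ are inner. \qed

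\begin{theorem}\label{surface}
If $G$ embeds in a surface of Euler genus $g$, then
$a'(G)\le\max\{\Delta,126(g+1)^2\}$.
\end{theorem}

\proof By Theorem \ref{main}, we may assume that $g\ge1$. Let
$D=3g+3\ge6$ and $k=\max\{\Delta,14D^2\}$. Order the vertices using
Lemma \ref{structure2}, and keep all definitions from the proof of
Theorem \ref{main}.

Each vertex now has at most $D$ parents. For each $i\le D$ and each $z$,
at most $2D+1$ of its $z$-links are $i$-guarded. Claim \ref{count}(a) is
unchanged. Counting the conflicts of types (I) and (II) as before shows
that an edge from $x$ to a child conflicts with at most
$$D(D-1)+(D-1)(2D+1)\le3D^2$$
old edges. Likewise, an old edge conflicts with at most
$(D-1)+D+(2D+1)=4D$ edges from $x$ to its children.

In Step 1, $(**)$ still holds and there are at most $D^2$ critical
children. In Case 1 we get $|L(v)\cup L(v')|\ge k-D-6D^2\ge D^2$. Case 2
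and Claim \ref{greedy} are unchanged.

We omit Step 2 and treat every remaining child $v$ as in Step 3. Here
$$|F(v)|\le3D^2+(D-1)+(D-1)^2\le4D^2.$$
To bound $|X|$, set aside the children in $H$ and the outer links, at
most $3D$ vertices in all. The other children are sheltered. At most $D$
members of $X$ are assigned to vertices of $Z$. Every relevant edge has
an end in $Z\cup H$, so there are at most $2D$ relevant edges, and each
receives at most $4D+2$ children. Thus $|X|\le8D^2+8D$, and
$$k-|F(v)|-b\ \ge\ 10D^2-D\ \ge\ |X|.$$
The exchange at the end of Step 3 therefore applies. Since
$14D^2=126(g+1)^2$, the theorem follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
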